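\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ctr}{ctr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spanop}{span}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\Alg}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\VV}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\title[Commutators of affiliated operators]{Commutators in every algebra between a II$_1$ factor and its affiliated operators}
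\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\MM$ be a II$_1$ factor and let $\Alg$ be any algebra of affiliated operators that contains $\MM$. We determine the single commutators of $\Alg$ and show that one factor can always be taken bounded. A nonscalar element is a commutator as soon as it is a finite sum of commutators. The identity is a commutator if and only if the singular values of some $X\in\Alg$ satisfy $\int_\eps^1\log(1+\mu_t(X))\,dt\geq c\log(1/\eps)$ for some $c>0$ and all small $\eps$. In particular, the Heisenberg relation $PQ-QP=I$ has a solution with $Q$ bounded and $\mu_t(P)\leq e^{800/t}$, and this growth is optimal apart from the constant $800$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\MM$ be a II$_1$ factor with tracial state $\tau$, and let $\UU(\MM)$ denote the $*$-algebra of closed densely defined operators affiliated with $\MM$. By an \emph{intermediate algebra} we mean a subalgebra $\Alg$ with $\MM\subset\Alg\subset\UU(\MM)$. Examples are the Arens algebra $\bigcap_{p<\infty}L^p(\MM,\tau)$ and the algebra of log-integrable operators, on which the Brown measure is defined \cite{HS,DSZ}. Brown and Pearcy \cite{BP} determined which bounded operators on a Hilbert space are commutators $[A,B]=AB-BA$. The corresponding problem for an intermediate algebra is to describe the set
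\[
\{[A,B]:A,B\in\Alg\}.
\]
Its linear span has been understood since the work of Dykema and Kalton \cite{DK}. The set itself has recently been determined for the smallest and for the largest intermediate algebra.

For $\Alg=\MM$, Fack and de la Harpe \cite{FH} wrote each element of trace zero as a sum of ten commutators, and Marcoux \cite{Marcoux} lowered the number to two. Wen, Fang, and Yao \cite{WFY} proved that one is enough. Following the matrix theorem of Shen, Wang, and Zhi \cite{SWZ}, Wang \cite{Wang} then obtained a universal bound for the norms of the factors.

For $\Alg=\UU(\MM)$, the central case is the Heisenberg relation $[P,Q]=I$. Kadison and Liu \cite{KL} ruled out self-adjoint solutions and asked whether there are any others. Kadison, Liu, and Thom \cite{KLT} showed that $I$ is a sum of two commutators. Ber, Sukochev, and Zanin \cite{BSZ} proved that neither $P$ nor $Q$ can be normal, and Nayak \cite{Nayak} proved that they cannot both be log-integrable. Finally, Thom and Wang \cite[Corollary~C]{TW} deduced from their results on continuous regular rings that every element of $\UU(\MM)$, including $I$, is a commutator. This statement is algebraic and does not address the size of the factors. Three questions are therefore left. How unbounded must a solution of the Heisenberg relation be? Can one of its two operators be bounded? And what are the commutators of the algebras strictly between $\MM$ and $\UU(\MM)$?

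We answer all three. For $X\in\UU(\MM)$, $s\geq0$ and $t>0$, write
\[
X^{(s)}=X\,1_{[0,s]}(|X|),\qquad
d_X(s)=\tau\bigl(1_{(s,\infty)}(|X|)\bigr),\qquad
\mu_t(X)=\inf\{s\geq0:d_X(s)\leq t\}.
\]
For a nonincreasing function $f:(0,1)\to[1,\infty)$, put
\[
\gamma(f)=\liminf_{\eps\to0}\frac1{\log(1/\eps)}\int_\eps^1\log f(t)\,dt.
\]

\begin{theorem}\label{thm:main}
Let $\MM$ be a II$_1$ factor and let $\Alg$ be an intermediate algebra. For a nonscalar $T\in\Alg$, the following are equivalent.
\begin{enumerate}
\item[(a)] $T=[A,B]$ for some $A\in\MM$ and $B\in\Alg$.
\item[(b)] $T$ is a finite sum of commutators of elements of $\Alg$.
\item[(c)] There are $X\in\Alg$ and $C>0$ such that
\begin{equation}\label{eq:trace}
|\tau(T^{(s)})|\leq Cs\,d_X(s),\qquad s\geq1.
\end{equation}
\end{enumerate}
Furthermore, the following are equivalent.
\begin{enumerate}
\item[(d)] $I$ is a commutator of two elements of $\Alg$.
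\item[(e)] $\gamma(1+\mu(X))>0$ for some $X\in\Alg$.
\item[(f)] Every element of $\Alg$ has the form $[A,B]$ with $A\in\MM$ and $B\in\Alg$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:trace} is a bound on truncated traces of the kind introduced in \cite{DK} for sums of commutators; the new assertion in the first part is (a). The second part rests on two estimates that match up to the value of a constant.

\begin{theorem}\label{thm:heisenberg}
Let $\MM$ be a II$_1$ factor.
\begin{enumerate}
\item[(i)] If $P,Q\in\UU(\MM)$ and $[P,Q]=I$, then $\gamma\bigl((1+\mu(P))(1+\mu(Q))\bigr)\geq1/4$.
\item[(ii)] If $f:(0,1)\to[1,\infty)$ is nonincreasing and $\gamma(f)\geq800$, then there are $P\in\UU(\MM)$ and $Q\in\MM$ such that $[P,Q]=I$ and $\mu_t(P)\leq f(t)$ for $0<t<1$.
\end{enumerate}
\end{theorem}

Since $\gamma(e^{c/t})=c$, the critical growth is $e^{c/t}$. We do not know the best constants; they play no role in Theorem~\ref{thm:main}. Part (i) contains Nayak's theorem. Part (ii) shows that ``normal'' cannot be replaced by ``bounded'' in the theorem of \cite{BSZ}. We also obtain the commutator theorem of \cite[Corollary~C]{TW} with a bounded factor, without assuming that the center is trivial.

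\begin{corollary}\label{cor:affiliated}
If $\MM$ is any von Neumann algebra of type II$_1$, then every $T\in\UU(\MM)$ equals $[A,B]$ for some $A\in\MM$ and $B\in\UU(\MM)$.
\end{corollary}

For $0<p<\infty$, let $\Alg_p=\{X\in\UU(\MM):\tau(\log^p(I+|X|))<\infty\}$. Thus $\Alg_1$ is the algebra of log-integrable operators.

\begin{corollary}\label{cor:examples}
Let $\MM$ be a II$_1$ factor. The commutators of the Arens algebra are its elements of trace zero. If $p\geq1$, the elements of $\Alg_p$ that are not commutators in $\Alg_p$ are exactly the nonzero scalars. If $p<1$, every element of $\Alg_p$ is a commutator in $\Alg_p$.
\end{corollary}

For nonscalar operators we adapt the method by which Zhichao Liu \cite{Liu} solved the Pearcy--Topping problem for compact operators. There, a similarity in the spirit of Fan and Fong \cite{FF} removes the trace from the diagonal blocks, a uniform commutator bound is applied to each block, and the blocks are joined by Sylvester equations after the first factors have been shifted by geometrically decreasing scalars. Our similarity is in general unbounded, since it has to carry a nonzero trace off to infinity. The geometric decrease, which gives compactness in \cite{Liu}, is used here to absorb the growth of the similarity and so keep one factor bounded. Scalars are fixed by every similarity and need a different argument. We treat them by means of an explicit weighted basis of the Weyl algebra, and we obtain the lower bound from a B\'ezout identity. The preprint \cite{Wang} is used only for nonscalar operators, and no proof below depends on \cite{TW}.

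Section~2 fixes notation and joins blocks of trace zero. Section~3 constructs the similarities and the representation of the Weyl algebra. The results stated above are proved in Section~4.

\section{Preliminaries and the block construction}

Unless stated otherwise, $\MM$ is from now on a von Neumann algebra of type II$_1$ with a faithful normal tracial state $\tau$. We write $\ctr$ for its center-valued trace and $\UU$ for $\UU(\MM)$, and we keep the notation $X^{(s)}$, $d_X$, $\mu_t(X)$. All sums and products are taken in $\UU$.

\begin{definition}
The \emph{rank} of $X\in\UU$ is $\rk X=d_X(0)$, the trace of its support projection. A sequence $(X_n)$ converges to $X$ \emph{in measure} if $d_{X_n-X}(s)\to0$ for every $s>0$.
\end{definition}

We use the following standard facts; see \cite{Nelson,FK}. With convergence in measure, $\UU$ is a complete Hausdorff topological $*$-algebra in which $\MM$ is dense and the positive cone is closed. We have $\mu_t(X)\leq s$ if and only if $d_X(s)\leq t$, and $0\leq X\leq Y$ implies $d_X\leq d_Y$. Multiplication by a contraction does not increase $\mu_t$, and
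\begin{gather*}
\mu_{s+t}(X+Y)\leq\mu_s(X)+\mu_t(Y),\qquad \mu_{s+t}(XY)\leq\mu_s(X)\mu_t(Y),\\
\rk(X+Y)\leq\rk X+\rk Y,\qquad \rk(XY)\leq\min\{\rk X,\rk Y\}.
\end{gather*}
For $X\in\UU$, $Y\in\MM$ and a projection $E\in\MM$,
\begin{equation}\label{eq:rank}
d_X(\|Y\|)\leq\rk(X-Y),\qquad
|\tau(Y)|\leq\|Y\|\rk Y,\qquad
\rk(X-EXE)\leq2\tau(I-E).
\end{equation}
Since $\MM$ is diffuse, for each $X\in\UU$ there is a projection-valued measure $\pi_X$ on $(0,1)$, with values in $\MM$, such that $\tau\circ\pi_X$ is Lebesgue measure and $|X|=\int_0^1\mu_t(X)\,d\pi_X(t)$.

The uniform estimate on the blocks is supplied by the following theorem of Wang.

\begin{lemma}[{\cite[Theorem~1.1]{Wang}}]\label{lem:wang}
There is an absolute constant $\kappa\geq4$ with the following property. If an element $H$ of a finite von Neumann algebra has center-valued trace zero, then $H=[U,V]$ for some $U,V$ in that algebra with $\|U\|\,\|V\|\leq\kappa\|H\|$.
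\end{lemma}

The off-diagonal blocks are handled by the elementary case of Rosenblum's theorem \cite{Rosenblum} that is also used in \cite{Liu,SWZ}.

\begin{lemma}\label{lem:sylvester}
Let $E,F\in\MM$ be projections, $U\in E\MM E$, $V\in F\MM F$, and $z\in\C$ with $|z|>\|U\|+\|V\|$. For each $Y\in E\MM F$ there is $X\in E\MM F$ such that
\[
zX+UX-XV=Y,\qquad \|X\|\leq\frac{\|Y\|}{|z|-\|U\|-\|V\|}.
\]
\end{lemma}

\begin{proof}
The operator $X\mapsto UX-XV$ on the Banach space $E\MM F$ has norm at most $\|U\|+\|V\|$. Its sum with $z$ is therefore inverted by a Neumann series, which gives the bound.
\end{proof}

Membership in an intermediate algebra depends only on singular values. This is well known (see \cite{GI,DK}); we prove the form that we need.

\begin{lemma}\label{lem:member}
Let $\MM$ be a factor, let $\Alg$ be an intermediate algebra, and let $X\in\Alg$. Then $|X|\in\Alg$. An operator $Y\in\UU$ belongs to $\Alg$ if, for some integer $N\geq1$, either
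\begin{enumerate}
\item[(i)] $\mu_t(Y)\leq(2+2\mu_{t/N}(X))^N$ for $0<t<1$, or
\item[(ii)] $d_Y(2^{Nk})\leq Nd_X(2^k)$ for all integers $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Polar decomposition gives $|X|\in\MM X\subset\Alg$. Assume (i), and put $Z=(2I+2|X|)^N\in\Alg$, so that $\mu_t(Y)\leq\mu_{t/N}(Z)$. For $n\geq1$, set
\[
a_n=\mu_{2^{-n}/N}(Z),\qquad
y_n=\pi_Y\bigl([2^{-n},2^{1-n})\bigr),\qquad
z_n=\pi_Z\bigl([2^{-n-1}/N,2^{-n}/N)\bigr).
\]
Then $|Y|y_n\leq a_ny_n$ and $Zz_n\geq a_nz_n$. Hence $Y'=\sum_na_ny_n$ and $Z'=\sum_na_nz_n$ satisfy $Y\in\MM Y'$ and $Z'\in\MM Z$. Each $y_n$ is a sum of $2N$ projections equivalent to $z_n$. Adding the implementing partial isometries over $n$, we obtain $v_1,\ldots,v_{2N}\in\MM$ with $Y'=\sum_rv_rZ'v_r^*$. Thus $Y\in\Alg$.

Assume (ii). Given $t$, let $k\geq1$ be least with $\mu_{t/N}(X)\leq2^k$. Then $2^k\leq2+2\mu_{t/N}(X)$ and $d_Y(2^{Nk})\leq Nd_X(2^k)\leq t$. So $\mu_t(Y)\leq2^{Nk}$, and (i) holds.
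\end{proof}

The next proposition carries the zero-diagonal construction of \cite[Section~2]{Liu} over to $\UU$. The freedom to take $\theta$ small will be essential.

\begin{proposition}\label{prop:blocks}
Let $T\in\UU$, and let $E_1\leq E_2\leq\cdots$ be projections with supremum $I$ such that
\[
E_kTE_k\in\MM,\qquad \ctr(E_kTE_k)=0\qquad(k\geq1).
\]
Let $0<\theta\leq1/4$. Then $T=[A,B]$, where $B\in\UU$, $A=\sum_kA_k$ with $A_k\in E_k\MM E_k$, and
\[
\|A_k\|\leq3\theta^k,\qquad
\|E_kBE_k\|\leq\kappa k^2\theta^{-k}\|E_kTE_k\|.
\]
\end{proposition}

\begin{proof}
Put $E_0=0$, $D_k=E_k-E_{k-1}$ and $T_{jk}=D_jTD_k\in\MM$. Then
\[
\ctr(T_{kk})=\ctr(E_kTE_k)-\ctr(E_{k-1}TE_{k-1})=0.
\]
Hence $T_{kk}$ also has center-valued trace zero in $D_k\MM D_k$. By Lemma~\ref{lem:wang} and rescaling, there are $U_k,V_k\in D_k\MM D_k$ with
\[
T_{kk}=[U_k,V_k],\qquad \|U_k\|\leq\theta^k,\qquad \|V_k\|\leq\kappa\theta^{-k}\|T_{kk}\|.
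\]
Set $A_k=2\theta^kD_k+U_k$ and $B_{kk}=V_k$. For $j\ne k$ and $m=\min\{j,k\}$,
\[
|2\theta^j-2\theta^k|-\|U_j\|-\|U_k\|\geq\theta^m-3\theta^{m+1}\geq\theta^m/4.
\]
Lemma~\ref{lem:sylvester} therefore provides $B_{jk}\in D_j\MM D_k$ with
\[
A_jB_{jk}-B_{jk}A_k=T_{jk},\qquad \|B_{jk}\|\leq4\theta^{-m}\|T_{jk}\|.
\]

Let $B_k=\sum_{i,j\leq k}B_{ij}$. Then $\|B_k\|\leq\kappa k^2\theta^{-k}\|E_kTE_k\|$. For $n\geq k$ we have $E_kB_nE_k=B_k$, and so $\rk(B_n-B_k)\leq2\tau(I-E_k)$. Thus $(B_k)$ converges in measure to some $B\in\UU$, and $E_kBE_k=B_k$. The bounded operator $A=\sum_kA_k$ commutes with each $E_k$. Therefore
\[
E_k[A,B]E_k=[A,B_k]=E_kTE_k,\qquad k\geq1.
\]
By \eqref{eq:rank}, $[A,B]-T$ has rank zero.
\end{proof}

\section{Similarities and Binary Words in the Weyl Algebra}

We begin with the similarity for noncentral operators. It acts through an off-diagonal corner on which the operator is bounded above and below.

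\begin{lemma}\label{lem:corner}
Suppose that $T\in\UU$ does not commute with every element of $\MM$. Then there are $\rho>0$ and a nonzero partial isometry $v\in\MM$ such that $e=v^*v$ and $e'=vv^*$ satisfy
\begin{equation}\label{eq:corner}
ee'=0,\qquad T(e+e')\in\MM,\qquad v^*Te\geq\rho e.
\end{equation}
\end{lemma}

\begin{proof}
Some projection $r$ does not commute with $T$. After exchanging $r$ and $I-r$ if necessary, $(I-r)Tr\ne0$. Put
\[
r_n=r\wedge1_{[0,n]}(|T|),\qquad r_n'=(I-r)\wedge1_{[0,n]}(|T|).
\]
Both $\tau(r-r_n)$ and $\tau(I-r-r_n')$ are at most $d_T(n)$. Hence $x=r_n'Tr_n$ is nonzero for some $n$. Let $x=u|x|$ be the polar decomposition, choose $\rho>0$ so that $e=1_{[\rho,\infty)}(|x|)$ is nonzero, and set $v=ue$. Then $e\leq r_n$ and $e'\leq r_n'$, which gives the first two assertions. Finally, $v^*Te=eu^*xe=|x|e\geq\rho e$.
\end{proof}

In \cite[Section~3]{Liu}, the trace of one compression is corrected by adding a square-zero term to a projection. We make infinitely many such corrections at once, each passing the accumulated trace on to the next block.

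\begin{lemma}\label{lem:transfer}
Let $T,v,e,e',\rho$ satisfy \eqref{eq:corner} and $\ctr(e)\geq\rho I$. Let $1\geq t_1\geq t_2\geq\cdots>0$ satisfy $t_k\to0$ and $d_T(2^k)\leq t_k$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\MM$ is a factor and $\sup_k|\tau(T^{(2^k)})|/(2^kt_k)<\infty$;
\item[(ii)] $t_k\geq2^{-k}$ for all $k$.
\end{enumerate}
Then there are an invertible $S\in\UU$, increasing projections $E_k$ with $\tau(I-E_k)\leq3t_k$, and $C\geq1$ such that $\widehat T=S^{-1}TS$ satisfies, for all $k\geq1$,
\[
\max\{\|SE_k\|,\|E_kS^{-1}\|,\|E_k\widehat TE_k\|\}\leq C^k,\qquad
\ctr(E_k\widehat TE_k)=0.
\]
\end{lemma}

\begin{proof}
Since $\MM$ is of type II$_1$ and $\ctr(e)\geq\rho I$, there are mutually orthogonal projections $e_k\leq e$, $k\geq1$, with $\ctr(e_k)=\rho2^{-k}t_kI$. Put $e_k'=ve_kv^*$ and
\[
E_k=\Bigl((I-e-e')\wedge1_{[0,2^k]}(|T|)\Bigr)
+\Bigl(e-\sum_{j>k}e_j\Bigr)+\Bigl(e'-\sum_{j\geq k}e_j'\Bigr).
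\]
These projections increase. Since $\rho\leq1$,
\[
\tau(I-E_k)\leq t_k+2\rho\sum_{j\geq k}2^{-j}t_j\leq3t_k,\qquad
\|TE_k\|\leq2^k+\|T(e+e')\|.
\]

We claim that $\|\ctr(TE_k)\|\leq C_14^kt_k$ for a constant $C_1$. Under (ii), this follows from the bound on $\|TE_k\|$. Under (i), we have $\rk(TE_k-T^{(2^k)})\leq4t_k$, so \eqref{eq:rank} gives
\[
|\tau(TE_k)|\leq|\tau(T^{(2^k)})|+4t_k\bigl(\|TE_k\|+2^k\bigr),
\]
and the claim follows again. By \eqref{eq:corner}, $\ctr(e_kv^*Te_k)\geq\rho^22^{-k}t_kI$. We may thus define central elements
\[
\alpha_k=\ctr(TE_k)\ctr(e_kv^*Te_k)^{-1},\qquad \|\alpha_k\|\leq C_1\rho^{-2}8^k.
\]

Let $N_k=\alpha_ke_kv^*\in e_k\MM e_k'$. The ranks of the $N_k$ are summable, so $N=\sum_kN_k$ converges in measure. Since $N=eNe'$, we have $N^2=0$. Set
\[
S=I+N,\qquad S^{-1}=I-N.
\]
By the definition of $E_k$,
\[
NE_k=\sum_{j<k}N_j,\qquad E_kN=\sum_{j\leq k}N_j,\qquad NE_kN=0.
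\]
It follows that $SE_k=E_kSE_k$ and $SE_kS^{-1}=E_k-N_k$, and that $\|SE_k\|$ and $\|E_kS^{-1}\|$ grow at most exponentially in $k$. The same is then true of the norm of
\[
E_k\widehat TE_k=(E_kS^{-1})(TE_k)(SE_k).
\]
The three factors on the right are bounded, so they may be permuted cyclically under the trace. This gives
\[
\ctr(E_k\widehat TE_k)=\ctr\bigl(TE_k(E_k-N_k)\bigr)
=\ctr(TE_k)-\alpha_k\ctr(e_kv^*Te_k)=0.\qedhere
\]
\end{proof}

The second similarity is Rota's \cite{Rota}, with convergence in norm replaced by convergence in measure. It can turn an unbounded operator into a bounded one.

\begin{lemma}\label{lem:rota}
Let $Q\in\UU$, and let $G_k$ be projections such that $\tau(I-G_k)\to0$ and
\[
a_k=\sum_{n=0}^\infty4^{-n}\|Q^nG_k\|^2<\infty\qquad\text{for every }k.
\]
Then there is $S\in\UU$ with $S\geq I$, $\|SG_k\|^2\leq a_k$ for every $k$, and $\|SQS^{-1}\|\leq2$.
\end{lemma}

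\begin{proof}
Let $R_m=\sum_{n=0}^m4^{-n}(Q^n)^*Q^n$. For each $k$, the sequence $(G_kR_mG_k)_m$ converges in norm. By \eqref{eq:rank},
\[
\limsup_{m,m'\to\infty}d_{R_m-R_{m'}}(s)\leq2\tau(I-G_k)
\]
for all $s>0$ and all $k$. Hence $(R_m)$ converges in measure to some $R\geq I$. Passing to the limit gives $\|G_kRG_k\|\leq a_k$ and $Q^*RQ=4(R-I)$. Put $S=R^{1/2}$. Then $\|SG_k\|^2\leq a_k$ and
\[
(SQS^{-1})^*(SQS^{-1})=S^{-1}Q^*RQS^{-1}=4(I-R^{-1})\leq4I.\qedhere
\]
\end{proof}

We now construct the operator to which Lemma~\ref{lem:rota} will be applied. Let $\mathcal W$ be the Weyl algebra, the unital complex algebra with generators $p,q$ and relation $pq-qp=1$. The monomials $q^ip^j$ form a basis of $\mathcal W$. Representing an amenable algebra by limits of matrices in rank, through tilings by almost invariant subspaces, is a technique of Elek \cite{Elek1,Elek2}, and the existence of an embedding of $\mathcal W$ into $\UU$ is due to Thom and Wang \cite{TW}. For norm estimates we need an exact tiling with controlled coefficients, and we obtain one from binary expansions.

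\begin{definition}
For integers $i,j\geq0$ with binary expansions $i=\sum_si_s2^s$ and $j=\sum_sj_s2^s$, the \emph{binary word} $b_{i,j}\in\mathcal W$ is
\[
b_{i,j}=q^{i_0}p^{j_0}\,q^{2i_1}p^{2j_1}\,q^{4i_2}p^{4j_2}\cdots.
\]
\end{definition}

It is immediate that
\begin{equation}\label{eq:concat}
b_{i+2^ki',\,j+2^kj'}=b_{i,j}\,b_{2^ki',\,2^kj'}\qquad(0\leq i,j<2^k,\quad i',j'\geq0).
\end{equation}

\begin{lemma}\label{lem:words}
The binary words form a basis of $\mathcal W$. If $x$ is any product of $i$ letters $q$ and $j$ letters $p$, then
\[
x=\sum_{l=0}^{\min\{i,j\}}c_l\,b_{i-l,j-l},\qquad c_0=1,\qquad |c_l|\leq(2ij)^l\quad(l\geq1).
\]
\end{lemma}

\begin{proof}
Wick's formula states that $x=\sum_lr_l(x)q^{i-l}p^{j-l}$, where $r_l(x)$ counts the sets of $l$ disjoint pairs, each consisting of a letter $p$ of $x$ and a letter $q$ to its right. It follows by induction on the length of $x$ from $pq^a=q^ap+aq^{a-1}$. In particular, $r_0(x)=1$ and $0\leq r_l(x)\leq(ij)^l$ for $l\geq1$.

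Applied to the binary words, the formula shows that they arise from the monomials by a unitriangular transformation that preserves $i-j$. So they form a basis, and $x$ has an expansion of the stated shape with $c_0=1$. Comparing coefficients of monomials gives
\[
c_l=r_l(x)-\sum_{m<l}c_m\,r_{l-m}(b_{i-m,j-m}).
\]
By induction, $|c_l|\leq(ij)^l\bigl(1+\sum_{m<l}2^m\bigr)=(2ij)^l$.
\end{proof}

The coefficients $c_l$ will be damped by weights. Given numbers $1=w_{-1}\leq w_0\leq w_1\leq\cdots$, put $u_s=\log(w_s/w_{s-1})\geq0$ for $s\geq0$, and define
\begin{equation}\label{eq:weights}
\omega(j)=\exp\Bigl(\sum_{s=0}^\infty u_s\lfloor 2^{-s}j\rfloor\Bigr),\qquad
L_k=\exp\Bigl(\sum_{s=0}^k2^{-s}u_s\Bigr),\qquad
\Phi(x)=\sum_{l=0}^\infty\frac{x^l}{\omega(l)}.
\end{equation}

\begin{lemma}\label{lem:weights}
Suppose that
\begin{equation}\label{eq:growth}
L_k\geq2^{32(k+1)},\qquad k\geq0.
\end{equation}
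Then, for nonnegative integers $j,j',k,l,n$:
\begin{enumerate}
\item[(i)] if $j<2^k$, then $\omega(j+2^kj')=\omega(j)\omega(2^kj')$ and $\omega(j+1)\leq w_k\omega(j)$;
\item[(ii)] $\omega(j+l)\geq\omega(j)\omega(l)$;
\item[(iii)] $\Phi(2^{4k+10})\leq2w_k$ and $\Phi(n^8)\leq e^{16\sqrt n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $j<2^k$, then $\lfloor2^{-s}(j+2^kj')\rfloor=\lfloor2^{-s}j\rfloor+\lfloor2^{k-s}j'\rfloor$ for every $s$. Also, $\log(\omega(j+1)/\omega(j))$ is the sum of those $u_s$ for which $2^s$ divides $j+1$, and these have $s\leq k$. This proves (i). Assertion (ii) is the superadditivity of the integer part.

From $\lfloor y\rfloor\geq y-1$, used for $s\leq k$, we get $\omega(l)\geq L_k^l/w_k$. Since $2^{4k+10}\leq L_k/2$, summing a geometric series gives the first bound in (iii). Next let $2^k\leq l<2^{k+1}$. From $\lfloor y\rfloor\geq y/2$ for $y\geq1$, we get
\[
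\omega(l)\geq L_k^{l/2}\geq2^{16(k+1)l}\geq l^{16l}\geq(l!)^{16}.
\]
As $\omega(0)=1$, it follows that $\Phi(n^8)\leq\sum_l(n^{l/2}/l!)^{16}\leq e^{16\sqrt n}$.
\end{proof}

\begin{lemma}\label{lem:model}
Suppose that \eqref{eq:growth} holds. Then there are $P,Q\in\UU$ with $[P,Q]=I$, and projections $F_k,G_k$ of trace at least $1-2^{-k}$, such that
\[
\|PF_k\|\leq2w_k^2,\qquad
\|Q^nG_k\|^2\leq2w_ke^{16\sqrt n}\qquad(k\geq1,\ n\geq0).
\]
\end{lemma}

\begin{proof}
Give $\mathcal W$ the inner product for which the vectors $\xi_{i,j}=b_{i,j}/\omega(j)$ are orthonormal, and let
\[
\VV_k=\spanop\{\xi_{i,j}:0\leq i,j<2^k\}.
\]
By \eqref{eq:concat} and Lemma~\ref{lem:weights}(i),
\[
\xi_{i,j}\,\xi_{2^ka,\,2^kb}=\xi_{i+2^ka,\,j+2^kb}\qquad(0\leq i,j<2^k,\quad a,b\in\{0,1\}).
\]
Thus $\VV_{k+1}$ is the orthogonal sum of the four isometric copies $\VV_k\eta$ of $\VV_k$, where $\eta=\xi_{2^ka,2^kb}$. Letting $x\in\BB(\VV_k)$ act by $\xi\eta\mapsto(x\xi)\eta$ defines a unital $*$-embedding $\BB(\VV_k)\subset\BB(\VV_{k+1})$. Since $\MM$ is of type II$_1$, it contains a unital copy of this chain of matrix algebras, and we regard each $\BB(\VV_k)$ as a $*$-subalgebra of $\MM$. The restriction of $\tau$ to it is the normalized matrix trace.

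Define projections $E_{k,n}$ and $F_k$ in $\BB(\VV_k)$ by
\[
E_{k,n}\VV_k=\spanop\{\xi_{i,j}\in\VV_k:i+n<2^k\},\qquad
F_k\VV_k=\spanop\{\xi_{i,j}\in\VV_k:j+1<2^k\}.
\]
Then $\tau(I-E_{k,n})\leq n2^{-k}$ and $\tau(I-F_k)=2^{-k}$. For $\xi_{i,j}$ in the range of $E_{k,n}$ or of $F_k$, respectively, Lemma~\ref{lem:words} gives
\begin{equation}\label{eq:action}
q^n\xi_{i,j}=\sum_lc_l\frac{\omega(j-l)}{\omega(j)}\,\xi_{i+n-l,\,j-l},\qquad
p\,\xi_{i,j}=\sum_lc_l'\frac{\omega(j+1-l)}{\omega(j)}\,\xi_{i-l,\,j+1-l}.
\end{equation}
The coefficients depend on $i,j,n$ and satisfy $|c_l|,|c_l'|\leq(2\cdot4^k)^l$. All the vectors on the right lie in $\VV_k$. So we can define $Q_k,P_k\in\BB(\VV_k)$ by
\[
Q_k\xi=q\cdot(E_{k,1}\xi),\qquad P_k\xi=p\cdot(F_k\xi).
\]

The projections $E_{k,1}$ and $F_k$ increase with $k$. Since left multiplication in $\mathcal W$ commutes with right multiplication, $Q_mE_{k,1}=Q_k$ and $P_mF_k=P_k$ for $m\geq k$. Hence $Q_m-Q_k$ and $P_m-P_k$ have rank at most $2^{-k}$. The two sequences therefore converge in measure to operators $Q,P\in\UU$, and
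\[
QE_{k,1}=Q_k,\qquad PF_k=P_k.
\]
If $i,j<2^k-1$, then \eqref{eq:action} shows that $q\xi_{i,j}\in F_k\VV_k$ and $p\xi_{i,j}\in E_{k,1}\VV_k$. Consequently
\[
[P,Q]E_{k,1}F_k=[P_k,Q_k]E_{k,1}F_k=E_{k,1}F_k.
\]
The projection $E_{k,1}F_k$ has trace $(1-2^{-k})^2$, which tends to $1$. Thus $[P,Q]=I$.

It remains to estimate the norms. By \eqref{eq:action}, multiplication by $q^m$ maps $E_{k,n}\VV_k$ into $E_{k,1}\VV_k$ for $m<n$. So $Q^nE_{k,n}$ belongs to $\BB(\VV_k)$ and acts on $E_{k,n}\VV_k$ as left multiplication by $q^n$. For fixed $l$, the $l$th term of either sum in \eqref{eq:action} sends distinct basis vectors to multiples of distinct basis vectors, so its norm is the largest modulus of its coefficients. By Lemma~\ref{lem:weights}(i) and (ii), the two quotients of weights are at most $1/\omega(l)$ and $w_k/\omega(l)$. Summing over $l$, we obtain
\begin{equation}\label{eq:norms}
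\|Q^nE_{k,n}\|\leq\Phi(2\cdot4^k),\qquad
\|PF_k\|\leq w_k\Phi(2\cdot4^k)\leq2w_k^2.
\end{equation}

Finally, put
\[
G_k=\bigwedge_{m\geq1}E_{k+2m,\,2^m},\qquad\text{so that}\qquad
\tau(I-G_k)\leq\sum_{m\geq1}2^{-k-m}=2^{-k}.
\]
Given $n\geq1$, choose $m$ with $n<2^m\leq2n$. Then $G_k\leq E_{k+2m,n}$ and $2\cdot4^{k+2m}\leq2^{2k+5}n^4$. By \eqref{eq:norms}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:weights}(iii),
\[
\|Q^nG_k\|^2\leq\Phi(2^{2k+5}n^4)^2\leq\Phi(2^{4k+10})\,\Phi(n^8)\leq2w_ke^{16\sqrt n}.
\]
For $n=0$ the bound is trivial.
\end{proof}

\section{Main Results}

Nonscalar operators come first, and the identity afterwards. In each case we prove the necessary condition before the construction.

\begin{proposition}\label{prop:necessary}
Let $\MM$ be a factor and let $\Alg$ be an intermediate algebra. Every finite sum $T$ of commutators of elements of $\Alg$ satisfies \eqref{eq:trace} for some $X\in\Alg$ and $C>0$. If $I$ satisfies this condition, then so does every $T\in\Alg$.
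\end{proposition}

\begin{proof}
Let $T=\sum_{i=1}^m[A_i,B_i]$ with $A_i,B_i\in\Alg$, and put
\[
X=|T|+\sum_{i=1}^m\bigl(|A_i|^2+|B_i|^2\bigr)\in\Alg,\qquad
T'=\sum_{i=1}^m\bigl[A_i^{(\sqrt s)},B_i^{(\sqrt s)}\bigr].
\]
Then $\tau(T')=0$ and $\|T'\|\leq2ms$. Each of $d_T(s)$, $d_{A_i}(\sqrt s)$ and $d_{B_i}(\sqrt s)$ is at most $d_X(s)$. Hence $\rk(T^{(s)}-T')\leq(4m+1)d_X(s)$, and \eqref{eq:rank} yields
\[
|\tau(T^{(s)})|\leq(2m+1)(4m+1)\,s\,d_X(s).
\]

Now suppose that $I$ satisfies the condition, that is, $1\leq Cs\,d_Z(s)$ for some $Z\in\Alg$ and all $s\geq1$. For $T\in\Alg$, $X=|T|^2+|Z|^2$ and $s\geq1$, we have
\[
|\tau(T^{(s)})|\leq\sqrt s+s\,d_T(\sqrt s)
\leq Cs\,d_Z(\sqrt s)+s\,d_T(\sqrt s)\leq(C+1)s\,d_X(s).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:nonscalar}
Under the hypotheses of Lemma~\ref{lem:transfer}, there are $A\in\MM$, $B\in\UU$ and an integer $N\geq6$ such that
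\[
T=[A,B],\qquad d_B(2^{Nk})\leq6t_k\quad(k\geq1).
\]
\end{proposition}

\begin{proof}
Take $S$, $E_k$ and $C$ from Lemma~\ref{lem:transfer}. Apply Proposition~\ref{prop:blocks} to $\widehat T=S^{-1}TS$ with $\theta=1/(4C^2)$. This gives $\widehat T=[\widehat A,\widehat B]$ with $\widehat A=\sum_kA_k$. Set $A=S\widehat AS^{-1}$ and $B=S\widehat BS^{-1}$, so that $T=[A,B]$. By continuity of multiplication,
\[
A=\sum_{k=1}^\infty(SE_k)A_k(E_kS^{-1})
\]
in measure. The $k$th term has norm at most $3C^{2k}\theta^k=3\cdot4^{-k}$. So the series converges in norm, and $A\in\MM$.

The operator $Y_k=(SE_k)(E_k\widehat BE_k)(E_kS^{-1})$ satisfies
\[
\rk(B-Y_k)\leq\rk(\widehat B-E_k\widehat BE_k)\leq6t_k,\qquad
\|Y_k\|\leq\kappa k^2\theta^{-k}C^{3k}.
\]
For large $N$ the last bound is at most $2^{Nk}$ for all $k\geq1$, and \eqref{eq:rank} completes the proof.
\end{proof}

We pass to the identity. Wielandt \cite{Wielandt} excluded bounded solutions of $[P,Q]=I$ by letting the relation produce constants that outgrow the norms of powers. We follow the same principle, with the norm replaced by
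\[
\ell(X)=\tau\bigl(\log(I+|X|)\bigr)=\int_0^1\log(1+\mu_t(X))\,dt,\qquad X\in\MM.
\]
By \cite[Theorems~4.2 and~4.7]{FK} (see also \cite{DSZ}),
\begin{equation}\label{eq:log}
\ell(X+Y)\leq\ell(X)+\ell(Y),\qquad \ell(XY)\leq\ell(X)+\ell(Y).
\end{equation}
In these inequalities a sum costs as much as a product. We therefore need an expression of total length $O(n)$ whose value is roughly $n!$.

\begin{proposition}\label{prop:lower}
If $P,Q\in\UU$ and $[P,Q]=I$, then $\gamma\bigl((1+\mu(P))(1+\mu(Q))\bigr)\geq1/4$.
\end{proposition}

\begin{proof}
Put $H=QP$. Then $PQ=H+I$, $HQ=Q(H+I)$ and $HP=P(H-I)$. By induction,
\[
P^nQ^n=\varphi(H),\quad Q^nP^n=\psi(H),\qquad\text{where}\quad
\varphi(x)=\prod_{r=1}^n(x+r),\quad \psi(x)=\prod_{r=0}^{n-1}(x-r).
\]
Let $n\geq2$, and consider the partial fraction expansion
\[
\frac{(2n-1)!}{\varphi(x)\psi(x)}=\sum_{r=-n}^{n-1}(-1)^{n-1-r}\binom{2n-1}{n+r}\frac1{x-r}.
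\]
The binomial coefficients add up to less than $4^n$. If one linear factor is removed from $\varphi$ or from $\psi$, the remaining polynomial has coefficients of modulus at most $(n+1)!$. Multiplying the expansion by $\varphi\psi/(4^n(n+1)!)$, we thus obtain polynomials $a,b$ of degree less than $n$, with coefficients of modulus at most $1$, such that
\[
a\varphi+b\psi=\beta_n,\qquad \beta_n=\frac{(2n-1)!}{4^n(n+1)!}\geq\frac{n^{n-2}}{4^n}.
\]
Hence the noncommutative polynomial
\[
F(x,y)=a(yx)\,x^ny^n+b(yx)\,y^nx^n
\]
satisfies $F(P,Q)=\beta_nI$. Write $a(yx)=a_0+yx(a_1+yx(\cdots+yx\,a_{n-1}))$, and likewise for $b$. Then $F$ is built, by additions and multiplications, from at most $4n$ occurrences of $x$, at most $4n$ occurrences of $y$, and $2n$ scalars of modulus at most $1$.

Fix $0<\eta<1$. For small $\eps>0$, take $n=\lfloor\eta/(8\eps)\rfloor$ and set
\[
P'=P\,\pi_P([\eps,1)),\qquad Q'=Q\,\pi_Q([\eps,1)).
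\]
These operators are bounded, they differ from $P$ and $Q$ by operators of rank at most $\eps$, and
\[
\Lambda:=\ell(P')+\ell(Q')=\int_\eps^1\log\bigl((1+\mu_t(P))(1+\mu_t(Q))\bigr)\,dt.
\]
By \eqref{eq:log}, $\ell(F(P',Q'))\leq4n\Lambda+2n\log2$. Replacing the occurrences of $P$ and $Q$ one at a time, we also get
\[
\rk\bigl(F(P',Q')-\beta_nI\bigr)\leq8n\eps\leq\eta.
\]
So $F(P',Q')E=\beta_nE$ for a projection $E$ with $\tau(E)\geq1-\eta$, and therefore
\[
(1-\eta)\bigl((n-2)\log n-n\log4\bigr)\leq\ell(\beta_nE)\leq\ell(F(P',Q'))\leq4n\Lambda+2n\log2.
\]
Divide by $4n\log(1/\eps)$ and let $\eps\to0$. Since $\log n/\log(1/\eps)\to1$, the lower limit of $\Lambda/\log(1/\eps)$ is at least $(1-\eta)/4$. Now let $\eta\to0$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $f:(0,1)\to[1,\infty)$ be nonincreasing with $\gamma(f)\geq800$. Then $[P,Q]=I$ for some $Q\in\MM$ and some $P\in\UU$ with $\mu_t(P)\leq f(t)$ for $0<t<1$.
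\end{proposition}

\begin{proof}
Extend $f$ by $f(t)=1$ for $t\geq1$. For a constant $K\geq1$, put
\[
w_k=Kf(2^{2-k})^{1/3},\qquad k\geq0.
\]
Summation by parts in \eqref{eq:weights} and the monotonicity of $f$ give
\begin{align*}
\log L_k&=\sum_{s<k}2^{-s-1}\log w_s+2^{-k}\log w_k\\
&\geq\log K+\frac13\sum_{s=0}^k2^{-s-1}\log f(2^{2-s})
\geq\log K+\frac1{24}\int_{2^{2-k}}^{8}\log f(t)\,dt.
\end{align*}
The last term is nonnegative. Since $800>24\cdot32$, it exceeds $32(k+1)\log2$ for all large $k$. Hence \eqref{eq:growth} holds for a suitable $K$, which we now fix.

Let $\widehat P,\widehat Q$ and $F_k,G_k$ be the operators and projections given by Lemma~\ref{lem:model}, and put $c=2\sum_{n\geq0}4^{-n}e^{16\sqrt n}$. By Lemma~\ref{lem:rota}, there is $S\geq I$ with
\[
\|S\widehat QS^{-1}\|\leq2,\qquad \|SG_k\|^2\leq cw_k.
\]
By \eqref{eq:rank}, $\mu_{2^{-k}}(S)\leq(cw_k)^{1/2}$ and $\mu_{2^{-k}}(\widehat P)\leq2w_k^2$. Given $0<t<1$, choose $k\geq2$ with $2^{1-k}\leq t<2^{2-k}$. Since $\|S^{-1}\|\leq1$,
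\[
\mu_t(S\widehat PS^{-1})\leq\mu_{2^{-k}}(S)\,\mu_{2^{-k}}(\widehat P)
\leq2\sqrt c\,w_k^3\leq\lambda f(t),\qquad \lambda=2\sqrt c\,K^3.
\]
Take $P=\lambda^{-1}S\widehat PS^{-1}$ and $Q=\lambda S\widehat QS^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heisenberg}]
Part (i) is Proposition~\ref{prop:lower}, and part (ii) is Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b), and (b) implies (c) by Proposition~\ref{prop:necessary}. Assume (c). If $\Alg=\MM$, then \eqref{eq:trace} for large $s$ says that $\tau(T)=0$, and Lemma~\ref{lem:wang} gives (a). Otherwise $\Alg$ contains an unbounded operator $X_0$. Replacing $X$ by $|X|+|T|+|X_0|$ preserves \eqref{eq:trace}. The numbers $t_k=d_X(2^k)$ are then positive, decrease to zero, and satisfy $d_T(2^k)\leq t_k$. Since $T$ is not scalar and $\MM$ is a factor, Lemma~\ref{lem:corner} applies, and after decreasing $\rho$ we have $\tau(e)\geq\rho$. Hypothesis (i) of Lemma~\ref{lem:transfer} follows from \eqref{eq:trace}. Proposition~\ref{prop:nonscalar} now gives $T=[A,B]$ with $A\in\MM$, and $B\in\Alg$ by Lemma~\ref{lem:member}(ii). This proves (a).

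Clearly (f) implies (d). If $I=[P,Q]$ with $P,Q\in\Alg$, then $X=|P|+|Q|$ belongs to $\Alg$, and $\gamma(1+\mu(X))\geq1/8$ by Proposition~\ref{prop:lower}. So (d) implies (e). Assume (e), and choose an integer $N$ such that $f=(1+\mu(X))^N$ has $\gamma(f)\geq800$. Let $P,Q$ be given by Proposition~\ref{prop:upper}. Then $P\in\Alg$ by Lemma~\ref{lem:member}(i), and $\lambda I=[Q,-\lambda P]$ for every $\lambda\in\C$. In particular, $I$ is a commutator in $\Alg$. By Proposition~\ref{prop:necessary}, every nonscalar $T\in\Alg$ satisfies (c), and hence (a). This proves (f).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affiliated}]
Call a nonzero central projection $z$ good if $Tz=[A,B]$ for some $A\in\MM z$ and $B\in\UU(\MM z)$. By rescaling we may require $\|A\|\leq1$. It suffices to find a good projection under each nonzero central projection. Indeed, a maximal orthogonal family of good projections then has sum $I$, and we can take the direct sums of the corresponding factors.

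We may thus pass to a central summand, assume that $\MM$ has a faithful normal tracial state, and look for one good projection. If $T$ commutes with $\MM$, then it commutes with $\UU$. In this case $T=[Q,-TP]$, where $P,Q$ are given by Proposition~\ref{prop:upper} for $f(t)=e^{800/t}$. Otherwise, take $v,e,\rho$ from Lemma~\ref{lem:corner}, and decrease $\rho$ until $z=1_{[\rho,\infty)}(\ctr(e))$ is nonzero. In $\MM z$, with its normalized trace, $Tz$ and $vz$ satisfy the hypotheses of Lemma~\ref{lem:transfer}(ii) for $t_k=\max\{d_{Tz}(2^k),2^{-k}\}$. By Proposition~\ref{prop:nonscalar}, $z$ is good.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The Arens algebra lies in $L^2(\MM,\tau)$, so its commutators have trace zero. Conversely, let $T\ne0$ be an element of trace zero. Then $T$ is not scalar, and
\[
|\tau(T^{(s)})|=|\tau(T-T^{(s)})|\leq h(s),\qquad h(s)=\tau\bigl(|T|\,1_{(s,\infty)}(|T|)\bigr).
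\]
The function $h$ is bounded, nonincreasing and right continuous, and it decays faster than every power of $s$. A positive operator $X$ with $d_X=\min\{1,h\}$ therefore belongs to the Arens algebra and satisfies \eqref{eq:trace}. So $T$ is a commutator by Theorem~\ref{thm:main}.

The inequalities for $\mu_{s+t}$ in Section~2 show that each $\Alg_p$ is an intermediate algebra. It contains an operator $Z$ with $d_Z(s)=1/s$ for $s\geq1$. Thus $I$ satisfies \eqref{eq:trace}, and every nonscalar element is a commutator by Proposition~\ref{prop:necessary} and Theorem~\ref{thm:main}. If $p\geq1$, then $\log(1+\mu(X))$ is integrable for every $X\in\Alg_p$. Hence (e) fails, and no nonzero scalar is a commutator. If $p<1$, then $\Alg_p$ contains an operator $X$ with $\mu_t(X)=e^{1/t}$. Hence (e) holds, and so does (f).
\end{proof}

\end{document}
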